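# A pigeonhole proof of freeness for the free product of graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Accardi, Lenczewski and Sałapata proved that the adjacency matrix of a free product of rooted graphs is a sum of freely independent copies of the adjacency matrices of the factors. We prove this by the pigeonhole principle. In a nonzero term of an alternating centred moment, each of the $n$ factors would need its own summation index, and there are only $n-1$ indices. The proof quotes no theorem and uses no tensor products, no induction and no bound on the degrees. We also recover the s-freeness of the branches and the star-orthogonal and comb-orthogonal decompositions.

## 1. The theorem

Let $(\Gamma_i,e_i)_{i\in I}$ be a finite family of locally finite simple rooted graphs, with disjoint vertex sets $V_i$ and adjacency matrices $A_i$. Call the elements of $V_i\setminus\{e_i\}$ *letters of colour $i$*. Let $V$ be the set of finite words in which adjacent letters have different colours, including the empty word $e$.

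The *colour* of a nonempty word is the colour of its first letter. The empty word has no colour. Let $W_i$ be the set of words that do not have colour $i$, so $e\in W_i$. We use the convention $e_iu=u$.

The *free product* $\Gamma$ has vertex set $V$, root $e$, and edges

$$
\{xu,yu\},\qquad i\in I,\quad u\in W_i,\quad \{x,y\}\text{ an edge of }\Gamma_i. \tag{1}
$$

Let $A$ be its adjacency matrix. Let $A^{(i)}$ be the adjacency matrix of the edges (1) with a given $i$, and let $A_i(n)$ be that of the edges with, in addition, $|u|=n-1$. In [ALS], $A_i(n)$ is also written $A_iP_i(n-1)$. There $A_i$ is understood to act on $x$, and $P_i(n-1)$ to select the suffixes $u$ of length $n-1$.

Unless stated otherwise, our matrices have finitely many nonzero entries in each row and column, so products involve only finite sums. Put $\varphi(b)=b(e,e)=\langle b\delta_e,\delta_e\rangle$.

**Theorem 1** ([ALS, Theorem 6.2]).

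**(a)** *We have $A=\sum_i A^{(i)}$, and $\varphi(p(A^{(i)}))=p(A_i)(e_i,e_i)$ for every polynomial $p$.*

**(b)** *The matrices $A^{(i)}$ are free with respect to $\varphi$. That is, $\varphi(b_1\cdots b_n)=0$ whenever $n\ge1$, each $b_k$ is a polynomial in $A^{(i_k)}$ with $\varphi(b_k)=0$, and $i_k\ne i_{k+1}$ for all $k<n$.*

**(c)** *The series $\sum_{n\ge1}A_i(n)$ converges strongly to $A^{(i)}$. Precisely, $\sum_n A_i(n)f=A^{(i)}f$ in $\ell^2(V)$ for every $f\in\ell^2(V)$ with $A^{(i)}f\in\ell^2(V)$.*

If $\Gamma_i$ has bounded degree, (c) covers all of $\ell^2(V)$. In general it covers the maximal domain of $A^{(i)}$.

### Earlier proofs

The free product of graphs is due to Znojko [Z], Quenell [Q] and Gutkin [G]. Theorem 1 is the main result of [ALS], where it completes the correspondence between graph products and notions of noncommutative independence. Its proof there has three steps.

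1. Identify $\ell^2(V)$ with the free product of the pointed Hilbert spaces $\ell^2(V_i)$.
2. Check that $A^{(i)}$ is the image of $A_i$ under the free product representation $\lambda$.
3. Quote the freeness theorem of Avitzour [A] and Voiculescu [V1].

The standard proof of the quoted theorem [VDN] shows by induction that, for alternating centred operators,

$$
\lambda(a_1)\cdots\lambda(a_n)\xi=a_1\xi_{i_1}\otimes\cdots\otimes a_n\xi_{i_n}.
$$

Unbounded degrees call for the algebraic version of this construction, as in [V3]. The generalisations of Jekel–Liu [JL] and Garza-Vargas–Kulkarni [GK] use products of Hilbert modules.

The induction can also be run directly on the graph, by showing that each centred factor lengthens a word by one letter. This is the most elementary earlier argument I know. Imbert [I, §3] uses it, together with a case analysis, to prove freeness over the diagonal for a closely related graph.

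### What is new

The contribution is the proof in Section 2. The arguments above follow the vector $b_k\cdots b_n\delta_e$ through the tensor factors or the word lengths. Our proof of freeness needs no description of this vector and does not use word length. It uses one block of zeros in each matrix and one count.

The block of zeros is a known feature of reduced free products, where it is used for norm estimates (see, for example, [RX]). It is also the linear analogue of the hypothesis of Klein's ping-pong lemma. I have not seen the pigeonhole deduction of freeness elsewhere.

Sections 3 and 4 are not needed for Theorem 1. Section 3 applies the same count to two other kinds of freeness. Section 4 derives the alternating decompositions of [ALS] from Theorem 1 by classical walk counting. We do not treat the quantum decomposition of [ALS, §§9–11], which is a separate topic.

## 2. The proof

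**Lemma 2.** *Let each point of a set $V$ have at most one colour, and let $o\in V$ have none. Let $i_1,\dots,i_n$ be colours, with $n\ge 1$ and $i_k\neq i_{k+1}$. Let $b_1,\dots,b_n$ be matrices indexed by $V$ such that*

$$
b_k(u,v)=0\quad\text{unless $u$ or $v$ has colour $i_k$.}
$$

*Then $(b_1\cdots b_n)(o,o)=0$.*

*Proof.* This entry is the sum of the terms

$$
b_1(v_0,v_1)\,b_2(v_1,v_2)\cdots b_n(v_{n-1},v_n),\qquad v_0=v_n=o.
$$

Suppose that a term is nonzero. Assign to its $k$th factor a position $j\in\{k-1,k\}$ such that $v_j$ has colour $i_k$. Positions $0$ and $n$ are never assigned, since $o$ has no colour. So two of the $n$ factors receive the same position $j\in\{1,\dots,n-1\}$. They must be factors $j$ and $j+1$, which gives $i_j=i_{j+1}$, a contradiction. ∎

*Proof of Theorem 1.* Fix $i$. Every word is uniquely $xu$ with $x\in V_i$ and $u\in W_i$: here $x$ is the first letter if the word has colour $i$, and $x=e_i$ otherwise. So the sets $V_iu$, $u\in W_i$, partition $V$. Call them the *$i$-copies*.

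By (1), $A^{(i)}$ is block diagonal, with block $A_i$ on each $i$-copy. Hence $b=p(A^{(i)})$ is block diagonal with blocks $p(A_i)$. The set $W_i$ contains $e$ and meets each copy exactly in its root. Therefore

$$
\varphi(b)=p(A_i)(e_i,e_i),\qquad b(u,v)=\varphi(b)\,\delta_{uv}\quad(u,v\in W_i). \tag{2}
$$

If $\varphi(b)=0$, then (2) says that $b(u,v)=0$ unless $u$ or $v$ has colour $i$. Lemma 2 with $o=e$ gives (b).

The longer endpoint of an edge (1), or either endpoint in case of a tie, has colour $i$. So each edge arises from exactly one $i$. Together with (2), this gives (a).

Finally, $\sum_{n\le m}A_i(n)f$ equals $A^{(i)}f$ on the union of the copies $V_iu$ with $|u|<m$, and vanishes elsewhere. These unions increase to $V$, which gives (c). ∎

**Remark.** The same proof gives the Avitzour–Voiculescu freeness theorem used in [ALS]. Choose in each Hilbert space an orthonormal basis $V_i$ containing the distinguished vector $e_i$. The free product space is then $\ell^2(V)$, and for a bounded operator $T$ on $\ell^2(V_i)$, the operator $\lambda(T)$ is block diagonal with block $T$ on each $i$-copy. So (2) holds with $T$ in place of $p(A_i)$. Lemma 2 remains true for bounded operators, because $(bc)(u,w)\ne0$ still forces $b(u,v)c(v,w)\neq0$ for some $v$.

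## 3. Two more uses of the count

### The branches are s-free

Let $I=\{1,2\}$. The *branch* $B_i$ is the subgraph of $\Gamma$ induced on the set $S_i$ consisting of $e$ and the words whose last letter has colour $i$.

The set $S_1$ is the union of the 1-copies $V_1u$ with $|u|$ even. The set $S_1\setminus\{e\}$ is the union of the 2-copies $V_2u$ with $|u|$ odd. So the adjacency matrix of $B_1$ is $a_1+a_2$, where, as matrices indexed by $S_1$,

$$
a_1=\sum_{n\text{ odd}}A_1(n),\qquad a_2=\sum_{n\text{ even}}A_2(n).
$$

These series converge strongly by the argument for Theorem 1(c).

Let $q$ be the diagonal projection onto $S_1\setminus\{e\}$. Put $\mathcal A_1=\mathbb C[a_1]$ and $\mathcal A_2=q\,\mathbb C[a_2]$. The latter algebra contains $a_2$ and has internal unit $q$. Fix a letter $t$ of colour 1 and put $\psi(b)=b(t,t)$.

**Corollary 3** ([ALS, Theorem 7.1], where the proof is referred to [L]). *The pair $(\mathcal A_1,\mathcal A_2)$ is s-free with respect to $(\varphi,\psi)$. That is, $\psi(q)=1$ and*

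1. *$\varphi$ vanishes on alternating products of elements of $\mathcal A_1\cap\ker\varphi$ and $\mathcal A_2\cap\ker\psi$;*
2. *$\varphi(bqc)=\varphi(bc)-\varphi(b)\varphi(c)$ for all $b,c$ in the algebra generated by $\mathcal A_1$ and $\mathcal A_2$.*

*Proof.* For $b\in\mathcal A_1$, formula (2) holds on $W_1\cap S_1$. For $b\in\mathcal A_2$, the row and column of $e$ vanish, and (2) holds on the rest of $W_2\cap S_1$ with $\psi$ in place of $\varphi$. So Lemma 2 gives the first property.

For the second, $\varphi(bqc)=\sum_{v\neq e}b(e,v)c(v,e)=\varphi(bc)-\varphi(b)\varphi(c)$. Finally, $\psi(q)=q(t,t)=1$. ∎

### Freeness over the diagonal

Now let $I$ be any finite set again. Since Lemma 2 needs only a colouring, we can move the uncoloured vertex. This gives the analogue for $\Gamma$ of the proposition in [I, §3].

**Corollary 4.** *Let $n\geq 1$ and $i_k\ne i_{k+1}$. Suppose that each $b_k$ has zero diagonal and is block diagonal along the $i_k$-copies, with arbitrary blocks. Then $b_1\cdots b_n$ has zero diagonal.*

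*Proof.* Fix a word $o=x_m\cdots x_1$, with suffixes $o_r=x_r\cdots x_1$ and $o_0=e$. Simultaneously for $r=1,\dots,m$, move the colour of $o_r$ to $o_{r-1}$. Now $o$ has no colour.

A move of colour $i$ stays inside the $i$-copy $V_io_{r-1}$. So each $i$-copy still has exactly one vertex not of colour $i$. Two vertices not of colour $i_k$ are therefore equal or lie in different $i_k$-copies. In both cases the corresponding entry of $b_k$ is zero. Apply Lemma 2. ∎

## 4. The alternating decompositions

In [ALS], these decompositions rest on the theories of Boolean, monotone and orthogonal independence; see also [L, JL]. We need only Theorem 1 and the classical cutting of walks into excursions, as in [Q, W]. No novelty is claimed for that technique.

For rooted graphs $X,Y$, form three products by attaching copies of $Y$, by their roots, to vertices of $X$:

- for the *star product* $X\star Y$, attach a copy at the root;
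- for the *orthogonal product* $X\vdash Y$, attach a copy at every vertex except the root;
- for the *comb product* $X\rhd Y$, attach a copy at every vertex.

Each product keeps the root of $X$.

The *distribution* of $X$ is the moment sequence $(m_n)$, where $m_n$ counts the closed walks of length $n$ at the root. For bounded degree we identify it with the spectral measure at the root. Define the formal series

$$
G_X(z)=\sum_{n\ge0}m_nz^{-n-1},\qquad F_X=1/G_X,\qquad K_X=z-F_X.
$$

The Boolean, orthogonal and monotone convolutions are defined by

$$
K_{\mu\uplus\nu}=K_\mu+K_\nu,\qquad K_{\mu\vdash\nu}=K_\mu\circ F_\nu,\qquad G_{\mu\rhd\nu}=G_\mu\circ F_\nu.
$$

The free convolution $\mu\boxplus\nu$ is the distribution of a sum of free elements with distributions $\mu$ and $\nu$.

Let $I=\{1,2\}=\{i,j\}$, and let $\mu_i$ be the distribution of $\Gamma_i$. By Theorem 1, $\Gamma$ has distribution $\mu_1\boxplus\mu_2$. Let $B_i^m$ be the subgraph of $B_i$ induced on the words of length at most $m$. Thus $B_i^0$ is a point, and $B_i=B_i^\infty$ is the increasing union of the $B_i^m$. Put

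$$
\beta_i^0=\delta_0,\qquad \beta_i^{m+1}=\mu_i\vdash\beta_j^m.
$$

**Theorem 5** ([ALS, Theorems 7.2, 8.5, 8.6 and Corollary 8.7]).

**(a)** *We have $B_i^{m+1}\cong\Gamma_i\vdash B_j^m$. Hence $B_i$ is the inductive limit $\Gamma_i\vdash(\Gamma_j\vdash(\Gamma_i\vdash\cdots))$. Moreover,*

$$
\Gamma\cong B_1\star B_2\cong\Gamma_i\rhd B_j.
$$

**(b)** *The graph $B_i^m$ has distribution $\beta_i^m$. In the sense of moments,*

$$
\mu_1\boxplus\mu_2=\lim_{m\to\infty}\beta_1^m\uplus\beta_2^m=\lim_{m\to\infty}\mu_i\rhd\beta_j^m.
$$

**(c)** *If the degrees are bounded, these are also weak limits. In that case, locally uniformly on the upper half-plane,*

$$
G_{\mu_1\boxplus\mu_2}(z)=G_{\mu_1}\bigl(z-K_{\mu_2}(z-K_{\mu_1}(z-\cdots))\bigr).
$$

*Proof.* (a) The edges (1) with $u=e$ form one copy of $\Gamma_1$ and one of $\Gamma_2$, meeting at $e$. Every other edge joins two words with the same last letter. In particular, $\Gamma=B_1\star B_2$.

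For a letter $t$ of colour $i$, (1) shows that $w\mapsto wt$ is an isomorphism from $B_j$ onto the subgraph induced on the words ending in $t$. It sends $e$ to $t$ and raises lengths by one. Hence $B_i^{m+1}\cong\Gamma_i\vdash B_j^m$ for $0\le m\le\infty$, compatibly with the inclusions.

Since $X\rhd Y\cong(X\vdash Y)\star Y$, we also get

$$
\Gamma_i\rhd B_j^m\cong B_i^{m+1}\star B_j^m. \tag{3}
$$

The case $m=\infty$ completes (a).

(b) Give a walk the weight $1/z$ for each visit to a vertex. Then $G_X$ is the total weight of the closed walks at the root. An *excursion* is such a walk of positive length with no intermediate visit to the root. Let $E_X$ be the total weight of the excursions, counting only their intermediate visits. Cutting a closed walk at its visits to the root gives

$$
G_X=\sum_{r\geq0}z^{-r-1}E_X^r=\frac1{z-E_X},
$$

so $E_X=K_X$.

An excursion in $X\star Y$ is an excursion in exactly one of $X$ and $Y$. An excursion in $X\vdash Y$ arises uniquely from an excursion in $X$ by replacing each intermediate visit with a closed walk, possibly of length zero, in the attached copy of $Y$. This replaces $1/z$ by $G_Y(z)$. Closed walks in $X\rhd Y$ arise in the same way from closed walks in $X$, with every visit replaced. Thus

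$$
K_{X\star Y}=K_X+K_Y,\qquad K_{X\vdash Y}=K_X\circ F_Y,\qquad G_{X\rhd Y}=G_X\circ F_Y. \tag{4}
$$

By (a) and (4), $B_i^m$ has distribution $\beta_i^m$. By (3) and (4), the two sequences in (b) are the distributions of $B_1^m\star B_2^m$ and $B_i^{m+1}\star B_j^m$. Both are induced subgraphs of $\Gamma$ containing all words of length at most $m$. An edge changes word length by at most one, so their moments agree with those of $\Gamma$ through order $2m+1$.

(c) Let $d_i$ bound the degrees of $\Gamma_i$. Every subgraph of $\Gamma$ has adjacency norm at most $d_1+d_2$, so all these measures are supported in one compact interval. By the Weierstrass theorem, convergence of moments gives weak convergence. The Cauchy transforms therefore converge pointwise on the upper half-plane. The convergence is locally uniform because $|G'(z)|\le(\operatorname{Im}z)^{-2}$.

The identities (4) now hold analytically near infinity. They extend to the upper half-plane, since each $F$ maps it into itself. Finally,

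$$
F_{\beta_i^0}(z)=z,\qquad F_{\beta_i^{m+1}}(z)=z-K_{\mu_i}\bigl(F_{\beta_j^m}(z)\bigr).
$$

So the Cauchy transform of $\mu_1\rhd\beta_2^m$ is the $m$th truncation of the expression in (c). ∎

**Remark.** One may instead define $\boxplus$ by additivity of the $R$-transform [V2], which is determined by $R_X\circ G_X=K_X$. No further theorem is needed with that definition. By (a) and (4),

$$
R_{\Gamma_i}\circ G_\Gamma=R_{\Gamma_i}\circ G_{\Gamma_i}\circ F_{B_j}=K_{\Gamma_i}\circ F_{B_j}=K_{B_i}.
$$

Since $K_{B_1}+K_{B_2}=K_\Gamma$, it follows that $R_\Gamma=R_{\Gamma_1}+R_{\Gamma_2}$.
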